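\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Staggered-spin nuclear relaxation in the weakly coupled two-leg
spin-1/2 ladder:\\ exact solution through the crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the contribution of momentum transfer $(\pi,\pi)$ to the nuclear
relaxation rate $1/T_1$ of the two-leg ladder at an arbitrary ratio of the
temperature $T$ to the spin gap $\Delta$. We use the free-Majorana theory of
weakly coupled chains, in which Ivanov and Lee obtained the limiting
asymptotics. The answer is expressed through a series with elementary
integrands, which we prove to converge geometrically at every temperature.
At high temperature the rate is proportional to
$1+2.237\,\Delta/T+0.893\,(\Delta/T)^2-3.78\,(\Delta/T)^3+\dots$,
so that it passes through a maximum. The $(\pi,0)$ contribution is solved as
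well. It cancels the $1/T$ term for a nucleus coupled to a single spin,
whose staggered rate therefore has a plateau.
\end{abstract}
\maketitle

In the ladder cuprates A$_{14}$Cu$_{24}$O$_{41}$ the copper relaxation rate
$^{63}(1/T_1)$ stops following an activation law when the temperature becomes
comparable to the spin gap \cite{imai}. Ivanov and Lee \cite{IL} attributed
this crossover to spin fluctuations with momentum $(\pi,\pi)$. For weakly
coupled chains they computed the leading asymptotics of this contribution and
joined them by a qualitative interpolation, leaving the full temperature
dependence open. The importance of the rung-antisymmetric channel was then
confirmed numerically \cite{naef}. Staggered fluctuations also dominate the
relaxation in the spin-1 chain at $T\sim\Delta$ \cite{capponi}. The later
analytic calculations known to us, for doped ladders \cite{tsuchiizu} and for
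the Ising chain \cite{steinberg}, again treat limiting regimes. Here we solve
the problem of Ref.~\cite{IL} for all $T/\Delta$.

The model consists of two Heisenberg chains, $\alpha=I,II$, coupled along the
rungs:
\begin{equation}
H=J\sum_{n,\alpha}\vec S^{(\alpha)}_n\cdot\vec S^{(\alpha)}_{n+1}
+J_\perp\sum_n\vec S^{(I)}_n\cdot\vec S^{(II)}_n ,\qquad 0<J_\perp,\,T\ll J .
\end{equation}
We set $\hbar$, $k_B$ and the spin velocity to one. At low energies the ladder
maps onto three Majorana fermions of mass $\Delta$ and one of mass $3\Delta$,
or equivalently onto four ordered Ising models \cite{shelton}. As in
Refs.~\cite{shelton,IL}, we drop the marginal interaction between the fermions.
The word ``exact'' below refers to this field theory. The staggered
magnetizations $n^\pm_z=n_z^{(I)}\pm n_z^{(II)}$ are, up to a common
nonuniversal factor,
\begin{equation}
n^-_z=\sigma_1\sigma_2\mu_3\sigma^*,\qquad n^+_z=\mu_1\mu_2\sigma_3\mu^* ,
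\end{equation}
where the star marks the model of mass $3\Delta$. The two-point functions of
the order and disorder fields $\sigma,\mu$ are normalized to $|x|^{-1/4}$ at
short distances. In a model of mass $m$ the ground-state magnetization is then
given by $\sigma_0^2=2^{1/6}e^{-1/4}A_G^3\,m^{1/4}$, with $A_G$ the Glaisher
constant \cite{wu}. The contributions of $(\pi,\pi)$ and $(\pi,0)$ to $1/T_1$
are proportional to $R_-$ and $R_+$, respectively, where
\begin{equation}
R_\pm=\int_{-\infty}^{\infty}dt\,\langle n_z^\pm(0,t)\,n_z^\pm(0,0)\rangle .
\label{Rdef}
\end{equation}
The asymptotics quoted in Ref.~\cite{IL} correspond to this normalization
(their defining formula has an additional factor of 2). They are
$R_-\simeq33.54\,(T/\Delta)e^{-2\Delta/T}$ at low temperature and Sachdev's
constant $R_-=\pi$ \cite{sachdev} at high temperature.

To go further one needs the thermal Ising correlators at time-like separation.
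Their exact form-factor series is known \cite{bugrij,doyon,AKT}. It contains
thermal dressing factors that are absent from the series \cite{leclair} used in
Ref.~\cite{IL}. Inside the light cone its terms diverge, and Cs\'ep\'anyi and
Kormos \cite{CK} reached that region by numerical extrapolation from complex
coordinates. The long-time decay rates are also known \cite{SY,GFE,CDDK}, but
they do not determine the integral (\ref{Rdef}). The work closest to ours is
that of Doyon and Gamsa \cite{DG}, who derived linear inverse-scattering
equations with the dressed form factors as input and solved them near the light
cone. We shall remove the dressing altogether, fix the normalization in closed
form, and prove convergence uniformly in time.

By the spectral representation, the zero-frequency integral (\ref{Rdef}) does
not change under the shift $t\to t-i/2T$. We therefore define, for one Ising
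model of mass $m$,
\begin{equation}
G=\langle\sigma(x,t-\tfrac{i}{2T})\sigma(0,0)\rangle
 =e^{\chi/2}\cosh\frac\varphi2,\qquad
\tilde G=\langle\mu(x,t-\tfrac{i}{2T})\mu(0,0)\rangle
 =e^{\chi/2}\sinh\frac\varphi2 .
\label{Gdef}
\end{equation}
Unless stated otherwise, $x=0$. With the mass shown as a subscript,
\begin{equation}
R_-=\int_{-\infty}^{\infty}dt\;G_\Delta^2\,\tilde G_\Delta\,G_{3\Delta},\qquad
R_+=\int_{-\infty}^{\infty}dt\;\tilde G_\Delta^2\,G_\Delta\,\tilde G_{3\Delta}.
\label{R}
\end{equation}
Our results fall into three parts.

(i) {\it Arbitrary $T/\Delta$.} For real $u$ let
\begin{equation}
\omega(u)=\frac m2\Big(u+\frac1u\Big),\qquad
\gamma(u)={\rm sgn}(u)\,e^{-|\omega|/2T-i\omega t},
\end{equation}
and let $\vartheta(\theta)=2\arctan e^{-m\cosh\theta/2T}$. Then
\begin{gather}
\sinh\varphi(t)=\sum_{n\ {\rm odd}}I_n(t),\qquad
I_n=\frac1{\pi^n}\,{\rm P}\!\!\int
\frac{\gamma(u_1)\cdots\gamma(u_n)\,du_1\cdots du_n}
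{u_1(u_1+u_2)(u_2+u_3)\cdots(u_{n-1}+u_n)},
\label{phi}\\
\chi(t)=\ln\sigma_0^4
+\frac1{2\pi^2}\iint d\theta\,d\theta'\,\vartheta'(\theta)\vartheta'(\theta')
\ln|\sinh(\theta-\theta')|
+\frac12\int_0^t dt'\,(t-t')\big[m^2\sinh^2\varphi(t')-\dot\varphi(t')^2\big].
\label{chi}
\end{gather}
Integrals without limits run over the real axis, and the principal values are
taken one after another, starting with $u_n$. For all $T>0$, all real $t$ and
$n\ge2$,
\begin{equation}
|I_1|\le\frac4\pi K_0\Big(\frac m{2T}\Big),\qquad
|I_n|\le\frac4\pi K_1\Big(\frac mT\Big)\,e^{-(n-2)m/2T},
\label{bound}
\end{equation}
where $K_0,K_1$ are modified Bessel functions. The integrands in (\ref{R})
decay exponentially. If one keeps only the terms $n\le N$ and the times
$|t|\le N^2/T$, the error in $R_\pm$ at any fixed temperature is
$O(Ne^{-N\Delta/2T})$.

(ii) {\it $T\gg\Delta$.} The rates have the expansion
\begin{gather}
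R_\mp=\pi\Big[1\pm c_1\frac\Delta T+c_2\Big(\frac\Delta T\Big)^2
\pm c_3\Big(\frac\Delta T\Big)^3+\dots\Big],
\label{high}\\
c_1=2\,{}_4F_3(\tfrac12,\tfrac12,\tfrac12,\tfrac12;1,1,1;1)\approx2.237,
\qquad c_2\approx0.893,\qquad c_3\approx-3.78 .\nonumber
\end{gather}
The upper signs belong to the $(\pi,\pi)$ channel. Exact expressions for $c_2$
and $c_3$ are given in Eq.~(\ref{coeff}).

(iii) {\it $T\ll\Delta$.} We recover the activation law of Ref.~\cite{IL},
together with its first correction:
\begin{equation}
R_-=\frac{4\sqrt3}{\pi}\,\frac{\sigma_0^6\sigma_0^{*2}}{\Delta}\,
\frac T\Delta\,e^{-2\Delta/T}\Big[1+\frac{5T}{24\Delta}+\dots\Big].
\label{low}
\end{equation}

Part (i) is proved from two published facts about the Ising model, which we
state next. Parts (ii) and (iii) are asymptotic expansions, derived order by
order, and we do not claim that they converge.

For a smooth, rapidly decreasing function $f(u)=\int f_se^{ius}ds$, let $f_+$
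and $f_-$ be the parts with $s>0$ and $s<0$. Put
$(f,g)=\int_0^\infty s f_sg_{-s}\,ds$, so that
\begin{equation}
(f,f)=-\frac1{4\pi^2}\iint du\,du'\,f'(u)f'(u')\ln|u-u'| .
\label{form}
\end{equation}
Let $\ell(u)=\ln\tanh(|\omega|/2T)$ and $d=e^{\ell_+}$. The function $d$ is
analytic and nonzero in the upper half-plane. Since $\ell$ is real and even and
vanishes at $u=0$, we have $d(0)=d(\infty)=1$. On the real axis
$d(-u)=\bar d(u)$ and $d(u)d(-u)=e^{\ell}$. Finally, let
\begin{equation}
r(u)=\frac{-i\,d(u)^2}{\sinh(\omega/2T)}\;e^{ipx-i\omega t},\qquad
p=\frac m2\Big(u-\frac1u\Big).
\end{equation}

The first fact is the form-factor series \cite{bugrij,doyon,AKT}. For $x>0$ and
imaginary $t$ with $|t|<1/2T$,
\begin{equation}
G\pm\tilde G=\sigma_0^2\,e^{(\ell,\ell)/2-{\cal E}x}
\sum_{n=0}^\infty\frac{(\pm1)^n}{n!}\int\prod_{j=1}^n\frac{r(u_j)\,du_j}{2\pi}\;
\det\Big[\frac{i}{u_j+u_l+i0}\Big]_{j,l=1}^n ,
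\label{FF}
\end{equation}
with a constant $\cal E$ that we shall not need. This is
Eqs.~(3.15)--(3.19) of Ref.~\cite{CK} at the shifted time. We have merged the
rapidities of particles ($\epsilon=+$) and holes ($\epsilon=-$) into
$u=\epsilon e^\theta$. The factors called $e^{\epsilon\eta(\theta)}$ and $S^4$
there are our $d(u)^2$ and $e^{(\ell,\ell)}$.

The second fact is that $\varphi(x,t)$ and $\chi(x,t)$ satisfy the same
differential equations at every temperature \cite{perk,lisovyy,FZ,DG}. We use
two of them:
\begin{equation}
\chi_{xx}-\chi_{tt}=-m^2\sinh^2\varphi,\qquad
\chi_{xx}+\chi_{tt}=-\varphi_x^2-\varphi_t^2 ,
\label{PDE}
\end{equation}
and, in part (ii), also the sinh-Gordon equation
$\varphi_{xx}-\varphi_{tt}=\frac12m^2\sinh2\varphi$.

We now derive the three results in turn.

(i) For $|{\rm Im}\,t|<1/2T$ the function $r(u)$ is smooth, decreases rapidly,
and vanishes with all its derivatives at $u=0$. Hence the Hankel operator
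\begin{equation}
(\hat Kg)(s)=\int_0^\infty k(s+s')g(s')\,ds',\qquad
k(s)=\int\frac{du}{2\pi}\,r(u)e^{ius},
\end{equation}
is of trace class on $L^2(0,\infty)$, analytic in $t$ and continuous in $x$.
Because $i/(u+u'+i0)=\int_0^\infty e^{i(u+u')s}ds$, the sum in (\ref{FF}) is the
Fredholm series of $\det(1\pm\hat K)$. The thermal correlators are analytic in
the same strip. We may therefore take $t$ real and $x=0$, which gives
\begin{equation}
e^{\chi}=\sigma_0^4\,e^{(\ell,\ell)}\det(1-\hat K^2),\qquad
y\equiv e^{-\varphi}=\frac{\det(1-\hat K)}{\det(1+\hat K)} .
\label{det}
\end{equation}
For real $t$ we have $r(-u)=\bar r(u)$, so $\hat K$ is real and symmetric.
Moreover, $|d|^2=\tanh(|\omega|/2T)$ implies
\begin{equation}
|r|=\frac1{\cosh(\omega/2T)},\qquad
\|\hat K\|\le\sup|r|=\frac1{\cosh(m/2T)}<1 .
\end{equation}
Both determinants $\det(1\pm\hat K)$ are thus positive, and $\varphi$ and $\chi$
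are real and smooth at all times. Reflection symmetry gives $\varphi_x=0$ at
$x=0$. Subtracting the two equations (\ref{PDE}), we get
\begin{equation}
2\ddot\chi=m^2\sinh^2\varphi-\dot\varphi^2 .
\label{ODE}
\end{equation}
The functions (\ref{Gdef}) are even in $t$, so $\dot\chi(0)=0$. This proves
(\ref{chi}) except for the value of $\chi(0)$, to which we return below.

Next we express $y$ through the solution of $g+\hat Kg=1$, using an argument
known from random-matrix theory \cite{FS}. The function $g-1$ is smooth and
rapidly decreasing. Replace $k(s)$ for a moment by $k(s+z)$, which preserves the
bound on $\|\hat K\|$. With $D=d/ds$ we have $\partial_z\hat K=D\hat K$, and
hence $(1+\hat K)\partial_zg=Dg$. Integration by parts in $Dg=-D\hat Kg$ gives
$(1-\hat K)Dg=g(0)k$. Together these imply $\partial_zg(0)=g(0)Q(0,0)$, where
$Q(s,s')$ is the symmetric kernel of $\hat Q=\hat K(1-\hat K^2)^{-1}$. On the
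other hand, $\partial_z\ln y=-2\,{\rm Tr}(D\hat Q)=Q(0,0)$. Both $y$ and $g(0)$
tend to one as $z\to\infty$. Therefore $y=g(0)$.

We can now remove the dressing. Define $h(s)=\int_0^\infty k(s+s')g(s')ds'$ for
all real $s$, and set
\begin{equation}
\Phi(u)=y+\int_0^\infty g'(s)e^{ius}ds,\qquad
\Psi(u)=y+\int_{-\infty}^0h'(s)e^{-ius}ds .
\end{equation}
Both functions are analytic in the upper half-plane and tend to $y$ at infinity.
The Fourier transform of the definition of $h$ reads
$\int h'e^{-ius}ds=-r\Phi$. Since $h'=-g'$ for $s>0$, it follows that
\begin{equation}
\Phi(-u)-r(u)\Phi(u)=\Psi(u),\qquad \Phi(0)=\Psi(0)=1 .
\end{equation}
Multiply this relation by $d(-u)$ and introduce $A=d\,\Phi$, $B=\Psi/d$ and
$\nu=e^{-|\omega|/T}=-\gamma(u)\gamma(-u)$. We obtain an equation and its mirror
image:
\begin{equation}
(1-\nu)B(\pm u)=(1+\nu)A(\mp u)+2i\gamma(\pm u)A(\pm u).
\end{equation}
They give $(1-\nu)[B(u)-A(-u)]=2\nu A(-u)+2i\gamma(u)A(u)$ and
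$(1-\nu)[A(u)+B(-u)]=2A(u)+2i\gamma(-u)A(-u)$. Comparing the right-hand sides,
\begin{equation}
B(u)-A(-u)=i\gamma(u)\,[A(u)+B(-u)] .
\label{jump}
\end{equation}
Only the Boltzmann factor $\gamma$ remains.

Put $\psi(u)=[A(u)+B(-u)]/2y$, so that $\psi(0)=e^\varphi$ and
$\psi-1\in L^2$. Consider the function equal to $B(u)$ above the real axis and
to $A(-u)$ below it. It tends to $y$ at infinity, and by (\ref{jump}) its jump
is $2iy\gamma\psi$. It therefore equals
$y+(y/\pi)\int\gamma(u')\psi(u')\,du'/(u'-u)$. The mean of its two boundary
values at the point $-u$ is $y\psi(u)$. Thus
\begin{equation}
\psi=1+\hat L\psi,\qquad
(\hat L\psi)(u)=\frac1\pi\,{\rm P}\!\!\int\frac{\gamma(u')\psi(u')}{u+u'}\,du' .
\label{IE}
\end{equation}
The Hilbert transform is unitary, so $\|\hat L\|\le e^{-m/2T}<1$ on $L^2$, and
$\|\hat L1\|_2=\|\gamma\|_2$. Iterating (\ref{IE}) and setting $u=0$, we find
$e^\varphi=1+\sum_{n\ge1}I_n$, where
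$I_n=\pi^{-1}\int(\gamma/u)\,\hat L^{n-1}1\,du$ is the integral in (\ref{phi}).
The bound on $I_1$ in (\ref{bound}) is immediate. The bound on $I_n$ follows
from the Schwarz inequality and $\|\gamma\|_2^2=\|\gamma/u\|_2^2=4K_1(m/T)$.
Reversing the sign of $\hat K$ reverses the signs of $\varphi$ and $\gamma$, so
$e^{-\varphi}=1+\sum_n(-1)^nI_n$. This proves (\ref{phi}) and shows that
$\varphi$ is bounded uniformly in $t$.

At $t=0$ the problem can be solved in closed form. Here $\gamma$ is real and
odd, and $\vartheta(u)=2\arctan\gamma(u)$ is the odd extension of the function
$\vartheta(\theta)$ defined above, with $u=e^\theta$. Subtracting from
(\ref{jump}) its mirror image, we see that $M=A+B$ obeys
$M(u)=e^{i\vartheta(u)}M(-u)$. Then $Me^{-i\vartheta_+}$ is even, extends to a
bounded entire function, and is constant. Comparison of $u=0$ with $u=\infty$
gives
\begin{equation}
\varphi(0)=i\vartheta_+(0)=\frac2\pi\int d\theta\,\arctan e^{-m\cosh\theta/2T}.
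\label{phi0}
\end{equation}

To find $\chi(0)$, let $P_\pm f=f_\pm$ and let $W(f)=P_+fP_+$ be the
Wiener--Hopf operator with symbol $f$. In the $u$ representation
$\hat K^2=P_+\bar rP_-rP_+=W(|r|^2)-W(\bar r)W(r)$. At $t=0$ we have
$r=-id^2\tan\vartheta$ and $1-|r|^2=\bar d^{\,2}d^2$, with
$e^\ell=\cos\vartheta$. Analyticity of $d$ then gives
\begin{equation}
1-\hat K^2=W(\bar d^{\,2})\,[1+W(\tan\vartheta)^2]\,W(d^2)
=W(e^{2\ell_-})\,W(e^{-\ell+i\vartheta})\,W(e^{-\ell-i\vartheta})\,W(e^{2\ell_+}).
\label{factor}
\end{equation}
We apply the Helton--Howe--Pincus formula \cite{widom}. It states that
$\ln\det\prod_je^{X_j}=\frac12\sum_{j<l}{\rm Tr}[X_j,X_l]$ for bounded operators
with zero sum and trace-class commutators. Since $W(e^f)=e^{W(f_-)}e^{W(f_+)}$
and ${\rm Tr}[W(f),W(g)]=(g,f)-(f,g)$, it yields
\begin{equation}
\ln\det\prod_jW(e^{f_j})=-\sum_{j<l}(f_j,f_l)\qquad
\mbox{whenever}\quad\sum_jf_j=0 .
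\end{equation}
In (\ref{factor}) only the middle pair contributes, because
$(\ell_-,\cdot)=(\cdot,\ell_+)=0$. Its cross term
$(\ell,\vartheta)-(\vartheta,\ell)$ is proportional to
$\int\vartheta\,\ell'\,du$, which vanishes because $\ell$ is a function of
$\vartheta$. Hence $\ln\det(1-\hat K^2)=-(\ell,\ell)-(\vartheta,\vartheta)$.
The first term cancels the thermal prefactor in (\ref{det}), leaving
$\chi(0)=\ln\sigma_0^4-(\vartheta,\vartheta)$. For the odd function $\vartheta$,
the kernel in (\ref{form}) folds to $2\ln|u^2-u'^2|$ on the positive half-axis.
As $\int\vartheta'(\theta)d\theta=0$, we may replace $|u^2-u'^2|$ by
$|\sinh(\theta-\theta')|$. This completes the proof of (\ref{chi}).

It remains to control long times. We use
$\det(1-\hat K^2)\le\exp(-{\rm Tr}\,\hat K^2)$ and Plancherel's theorem:
\begin{equation}
{\rm Tr}\,\hat K^2=\int_0^\infty s\,k(s)^2ds
=\frac1{8\pi^2}\iint\frac{|r(u)-r(u')|^2}{(u-u')^2}\,du\,du'
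+\frac i{4\pi}\int\bar r\,r'\,du .
\label{HS}
\end{equation}
The last term does not depend on $t$, since $\int|r|^2\omega'du=0$. In the
double integral put $u'=u+z/t$ and apply Fatou's lemma:
\begin{equation}
\liminf_{|t|\to\infty}\frac{{\rm Tr}\,\hat K^2}{|t|}
\ge\frac1{4\pi}\int|r|^2|\omega'|\,du=\frac{4T}{\pi(e^{m/T}+1)} .
\end{equation}
Because $\varphi$ is bounded, we conclude that
\begin{equation}
|\tilde G|<G\le{\rm const}\cdot e^{-b|t|}\qquad\mbox{for every}\quad
b<\frac{2T}{\pi(e^{m/T}+1)} .
\label{decay}
\end{equation}
At low temperature this limiting rate agrees with the semiclassical one
\cite{SY}.

Now truncate (\ref{phi}) at $n\le N$. A time derivative replaces one factor
$\gamma$ by the bounded, rapidly decreasing function $-i\omega\gamma$, so
$\dot I_n=O(ne^{-nm/2T})$ uniformly in $t$. The errors in $\varphi$ and
$\dot\varphi$ are thus $O(\varepsilon_N)$, with
$\varepsilon_N=Ne^{-N\Delta/2T}$, and the error in $\chi$ is
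$O(t^2\varepsilon_N)$. For $|t|\le N^2/T$ the integrands in (\ref{R}) change by
$O[(1+t^2)e^{-b|t|}\varepsilon_N]$. The remaining times contribute
$O(e^{-bN^2/T})$. This proves the last statement of (i).

(ii) The long-time decay rate is not analytic at $m=0$ \cite{CDDK}, so we first
check that long times do not affect the expansion of $R_\pm$. Let $m<T/2$. By
(\ref{bound}), $e^{|\varphi|}$ is at most a power of $T/m$. The first two
derivatives of $\ell$ with respect to $\theta$ are bounded uniformly in $m$. So
is the first derivative of
$\arg d^2=\pi^{-1}{\rm P}\!\int\ell(\theta')\,d\theta'/\sinh(\theta-\theta')$.
The integrals of $|\ell'|$ and $|r|^2$ over $\theta$ are $O[\ln(T/m)]$. The same
is therefore true of $(\ell,\ell)$ and of the last term in (\ref{HS}). The
region $u,u'>1$ with $T<\omega(u),\omega(u')<2T$ contributes at least
${\rm const}\cdot T|t|-O(1)$ to the double integral. Hence
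\begin{equation}
G\le T^{1/4}\,(T/m)^{C}e^{-cT|t|}
\end{equation}
with absolute constants $C,c>0$. To any fixed order in $\Delta/T$, only times
$|t|\lesssim T^{-1}\ln(T/\Delta)$ matter. These are much shorter than
$1/\Delta$, and we expand under the integral sign.

At fixed $T$, perturbation theory in $m$ is finite in every order. Duality,
$m\to-m$, exchanges $G$ and $\tilde G$. Thus $y$ is odd in $m$, and
\begin{equation}
\ln\frac{G+\tilde G}{2G_0}=m^2h_2(x,\tau)+O(m^4),
\end{equation}
where $G_0$ is the critical correlator and $\tau=1/2T+it$. Adding the
sinh-Gordon equation to the first equation (\ref{PDE}) gives
\begin{equation}
(\partial_x^2+\partial_\tau^2)\ln(G+\tilde G)=\frac{m^2}4\,(1-y^2).
\end{equation}
Since $y=O(m)$, the function $h_2-x^2/8$ is harmonic on the Euclidean cylinder
away from the origin. By the short-distance normalization it tends to zero at
the origin, so it is harmonic there too. It is even in $x$ and, being a
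second-order perturbative coefficient, grows at most as $x^2$. Such a harmonic
function on a cylinder is constant. Therefore $h_2=x^2/8$, and the local
correlators have no term of order $m^2$:
\begin{equation}
G,\ \tilde G=\Big(\frac{\pi T}{\cosh v}\Big)^{1/4}(1\pm y)\,[1+O(m^4)],
\qquad v=\pi Tt .
\label{Gy}
\end{equation}

Equation (\ref{ODE}) now closes. Substitute $y=\rho^2$ and
$\chi=2\ln(G+\tilde G)+\ln y$. With primes denoting $d/dv$,
\begin{equation}
\frac{\rho''}{\rho}=\frac1{4\cosh^2v}-\lambda^2+\frac{\lambda^2}{2\rho^4}+O(m^4),
\qquad \lambda=\frac{m}{\sqrt8\,\pi T}.
\label{ermakov}
\end{equation}
The initial data are $\rho'(0)=0$ and Eq.~(\ref{phi0}). The Mellin
representation of the latter is
\begin{equation}
\varphi(0)=\frac1\pi\int_{{\rm Re}\,s=1}\frac{ds}{2\pi i}\,
\Gamma^2(s/2)\,\beta(s+1)\Big(\frac{m}{4T}\Big)^{-s},\qquad
\beta(s)=\sum_{n\ge0}\frac{(-1)^n}{(2n+1)^{s}} .
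\end{equation}
The poles at $s=0$ and $s=-2$ give
\begin{equation}
y(0)=\frac{\Gamma^4(1/4)}{16\pi^3}\,\frac mT\,
\big[1-4{\cal C}\lambda^2+O(\lambda^4)\big],
\label{y0}
\end{equation}
where ${\cal C}=\beta(2)$ is Catalan's constant.

Equation (\ref{ermakov}) is of the Ermakov type. It is solved by $\rho=|w|$
whenever $w''=(\frac14\cosh^{-2}v-\lambda^2)w$ and
$({\rm Im}\,\bar ww')^2=\lambda^2/2$. The linear equation has the Legendre
solution $\sqrt{\cosh v}\,P(i\sinh v)$, with $P=P_{-1/2+i\lambda}$ and
$P(0)P'(0)=-\pi^{-1}\cosh\pi\lambda$. This leads to
\begin{equation}
y=\frac m{4T}\,\frac{\cosh v}{\cosh\pi\lambda}\,
\big|P_{-1/2+i\lambda}(i\sinh v)\big|^2+O(m^5).
\label{legendre}
\end{equation}
Indeed, this expression is even in $v$. Its value at $v=0$ follows from
$P(0)=\sqrt\pi/|\Gamma(\frac34+\frac{i\lambda}2)|^2$ and
$(\ln\Gamma)''(\frac34)=\pi^2-8{\cal C}$, and it coincides with (\ref{y0}).

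For the expansion $y=(m/T)f_1+(m/T)^3f_3+\dots$ it is convenient to rewrite
(\ref{legendre}) with the connection formula of $P$ at infinity:
\begin{equation}
y=\frac m{2\pi T}\,
\frac{|j|^2\sinh^2(\pi\lambda/2)+({\rm Im}\,j)^2}{\lambda\sinh\pi\lambda}+O(m^5),
\qquad
j=e^{i\lambda v+i\delta}\,
{}_2F_1\Big(\frac12,\frac12;1-i\lambda;\frac1{1+e^{2v}}\Big),
\label{jost}
\end{equation}
where $\delta=\arg[\Gamma(1+i\lambda)/\Gamma(\frac12+i\lambda)]
=\lambda\ln4-2\zeta(3)\lambda^3+\dots$. As $\lambda\to0$, the quantities
$\pi|j|/2$ and ${\rm Im}\,j/\lambda$ become complete elliptic integrals
${\bf K}$ of complementary moduli:
\begin{equation}
f_1=\frac{{\bf K}^2(\sin\alpha)+{\bf K}^2(\cos\alpha)}{2\pi^2},\qquad
\tan\alpha=e^v .
\end{equation}
By (\ref{R}) and (\ref{Gy}), through third order
\begin{equation}
\frac{R_-}\pi=\overline{(1+y_\Delta)^2(1-y_\Delta)(1+y_{3\Delta})},\qquad
\overline F\equiv\int\frac{F\,dv}{\pi\cosh v}=\frac2\pi\int_0^{\pi/2}F\,d\alpha .
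\end{equation}
For $R_+$ every $y$ changes sign. Multiplying out, we obtain (\ref{high}) with
\begin{equation}
c_1=4\,\overline{f_1},\qquad c_2=2\,\overline{f_1^2},\qquad
c_3=28\,\overline{f_3}-4\,\overline{f_1^3}.
\label{coeff}
\end{equation}
Both $c_1$ and $c_2$ are manifestly positive. To evaluate $c_1$ we use Tricomi's
series ${\bf K}(\sin\alpha)=\pi\sum_{n\ge0}a_n\sin(4n+1)\alpha$, with
$a_n=[(\frac12)_n/n!]^2$ \cite{wan}. Its terms are orthogonal on $(0,\pi/2)$,
so $\overline{f_1}=\frac12\sum_na_n^2=0.55932$. This is the hypergeometric value
in (\ref{high}).

The other averages are integrals of explicit functions. For $v=0,1,2,3$,
Eq.~(\ref{jost}) gives
\[
f_1=0.3483,\ 0.4487,\ 0.7139,\ 1.1013,\qquad
-8\pi^2f_3=1.276,\ 1.908,\ 4.165,\ 9.042 .
\]
At larger $v$, with $U=v+\ln4$ and relative corrections of order $e^{-2v}$,
\[
2\pi^2f_1\simeq U^2+\frac{\pi^2}4,\qquad
-16\pi^4f_3\simeq\frac{U^4}3+\frac{\pi^2U^2}6+4\zeta(3)U+\frac{\pi^4}{48}.
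\]
The trapezoidal rule with unit step, summed by hand, reproduces the exact value
of $\overline{f_1}$ to four digits. The same rule gives
$\overline{f_1^2}\approx0.4463$, $\overline{f_1^3}\approx0.626$ and
$\overline{f_3}\approx-0.0454$, and hence the numbers quoted in (\ref{high}).

(iii) At low temperature we insert (\ref{FF}) directly into (\ref{R}). Each
excitation carries a factor $e^{-E/2T}$, and the time integral enforces energy
conservation. The leading terms describe two triplet magnons turning into one,
or the reverse \cite{sagi,IL}. All other processes, and the deviations of $d$
and $e^{(\ell,\ell)}$ from unity, have activation energy at least $3\Delta$.
Write $E_j=\Delta\cosh\theta_j$ and
$t_{jl}=\tanh^2[(\theta_j-\theta_l)/2]$. Evaluating the Cauchy determinants in
(\ref{FF}), we find
\begin{equation}
R_-\simeq2\sigma_0^6\sigma_0^{*2}\int\frac{d^3\theta}{(2\pi)^2}\,
\delta(E_1+E_2-E_3)\,e^{-E_3/T}
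\Big[\frac2{t_{13}}+t_{12}+\frac{t_{12}}{2\,t_{13}t_{23}}\Big].
\label{three}
\end{equation}
The poles of the bracket lie off the energy shell.

Let $\xi=(\theta_1^2+\theta_2^2)/2$. Integration over $\theta_3$ gives two
roots, each with weight $(1-2\xi/3)/(\sqrt3\Delta)$ to second order in
$\theta_1,\theta_2$. Averaged over these roots, the bracket equals
$6-4\xi+8\theta_1^2+\frac{11}8(\theta_1-\theta_2)^2$ to the same order. The
remaining Boltzmann measure has $\langle\theta_{1,2}^2\rangle\simeq T/\Delta$ and
total weight
$4K_0^2(\Delta/T)\simeq(2\pi T/\Delta)e^{-2\Delta/T}(1-T/4\Delta)$. The relative
correction is therefore $(\frac98-\frac23-\frac14)T/\Delta=5T/24\Delta$, which
gives (\ref{low}). In $R_+$ every process involves a singlet, so its activation
energy is $3\Delta$.

These results settle the shape of the $(\pi,\pi)$ crossover conjectured in
Ref.~\cite{IL}. The rate $R_-$ vanishes at $T=0$ and, since $c_1>0$, approaches
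$\pi$ from above. It must therefore have a maximum exceeding $\pi$. The excess
over $\pi$ falls off as $1/T$. This law replaces the $T^{-1/4}$ dependence that
Ref.~\cite{IL} obtained by formally making the singlet very heavy. The cubic
polynomial in (\ref{high}) peaks near $T\approx2\Delta$, at a height of about
$1.9\pi$. This is only an estimate, because successive terms are comparable
there. The precise position is fixed by Eqs.~(\ref{R})--(\ref{chi}), which we
have not evaluated numerically.

The comparison with experiment involves both channels. A copper nucleus with a
purely on-site hyperfine coupling sees $n^{(I)}=(n^++n^-)/2$. The cross
correlation vanishes by the symmetry between the legs, so the staggered part of
its rate is proportional to
\begin{equation}
R_-+R_+=2\pi\big[1+0.893\,(\Delta/T)^2+\dots\big],
\end{equation}
where the first omitted term is of fourth order. The $1/T$ tail cancels, and a
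plateau is left. Observing the tail requires a hyperfine form factor that
weights $(\pi,\pi)$ and $(\pi,0)$ unequally. The bound (\ref{decay}) also shows
that both local structure factors are analytic in the NMR frequency near zero,
at every temperature. The staggered contributions thus have no counterpart of
the low-frequency singularity of the uniform contribution \cite{sagi}.

Equations (\ref{phi}) and (\ref{chi}) hold for any mass. They therefore cover
any ratio of the singlet and triplet gaps, as well as the relaxation rate of a
single near-critical Ising chain in either phase. A quantitative fit to the
cuprates, where $J_\perp/J\approx0.5$, would also have to include the marginal
interaction and lattice corrections.

\begin{thebibliography}{99}
\bibitem{imai} T. Imai {\it et al.}, Phys. Rev. Lett. {\bf 81}, 220 (1998).
\bibitem{IL} D. A. Ivanov and P. A. Lee, Phys. Rev. B {\bf 59}, 4803 (1999);
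cond-mat/9807187.
\bibitem{naef} F. Naef and X. Wang, Phys. Rev. Lett. {\bf 84}, 1320 (2000);
cond-mat/9907117.
\bibitem{capponi} S. Capponi, M. Dupont, A. W. Sandvik, and P. Sengupta,
arXiv:1905.12697.
\bibitem{tsuchiizu} M. Tsuchiizu and Y. Suzumura, cond-mat/0406430.
\bibitem{steinberg} J. Steinberg, N. P. Armitage, F. H. L. Essler, and
S. Sachdev, Phys. Rev. B {\bf 99}, 035156 (2019).
\bibitem{shelton} D. G. Shelton, A. A. Nersesyan, and A. M. Tsvelik,
Phys. Rev. B {\bf 53}, 8521 (1996).
\bibitem{wu} T. T. Wu, B. M. McCoy, C. A. Tracy, and E. Barouch,
Phys. Rev. B {\bf 13}, 316 (1976).
\bibitem{sachdev} S. Sachdev, Phys. Rev. B {\bf 50}, 13006 (1994).
\bibitem{bugrij} A. I. Bugrij, hep-th/0107117; P. Fonseca and A. Zamolodchikov,
J. Stat. Phys. {\bf 110}, 527 (2003). For the thermal prefactor see
S. Sachdev, Nucl. Phys. B {\bf 464}, 576 (1996).
\bibitem{doyon} B. Doyon, J. Stat. Mech. P11006 (2005); hep-th/0506105.
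\bibitem{AKT} B. L. Altshuler, R. M. Konik, and A. M. Tsvelik,
Nucl. Phys. B {\bf 739}, 311 (2006).
\bibitem{leclair} A. LeClair, F. Lesage, S. Sachdev, and H. Saleur,
Nucl. Phys. B {\bf 482}, 579 (1996).
\bibitem{CK} I. Cs\'ep\'anyi and M. Kormos, SciPost Phys. {\bf 17}, 162 (2024);
arXiv:2406.05100.
\bibitem{SY} S. Sachdev and A. P. Young, Phys. Rev. Lett. {\bf 78}, 2220 (1997).
\bibitem{GFE} E. Granet, M. Fagotti, and F. H. L. Essler,
SciPost Phys. {\bf 9}, 033 (2020).
\bibitem{CDDK} I. Cs\'ep\'anyi, G. Del Vecchio Del Vecchio, B. Doyon, and
M. Kormos, arXiv:2602.00794.
\bibitem{DG} B. Doyon and A. Gamsa, J. Stat. Mech. P03012 (2008);
arXiv:0711.4619.
\bibitem{perk} J. H. H. Perk, Phys. Lett. A {\bf 79}, 1 (1980).
\bibitem{lisovyy} O. Lisovyy, hep-th/0108015.
\bibitem{FZ} P. Fonseca and A. Zamolodchikov, hep-th/0309228.
\bibitem{FS} P. L. Ferrari and H. Spohn, J. Phys. A {\bf 38}, L557 (2005).
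\bibitem{widom} H. Widom, Adv. Math. {\bf 21}, 1 (1976);
T. Ehrhardt, Arch. Math. {\bf 80}, 302 (2003). The form used here follows by
iterating $\det(e^Xe^Ye^{-X-Y})=\exp(\frac12{\rm Tr}[X,Y])$.
\bibitem{wan} See J. G. Wan, arXiv:1101.1132.
\bibitem{sagi} J. Sagi and I. Affleck, Phys. Rev. B {\bf 53}, 9188 (1996).
\end{thebibliography}
\end{document}
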